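\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cSt}{\overline{\operatorname{St}}}
\newcommand{\cH}{\check H}
\newcommand{\sm}{\setminus}

\title{Every rayless absolute retract\\ has the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an absolute retract has the fixed point property if and only if it contains no closed copy of the half-line.
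\end{abstract}

\section{Introduction}

A space has the \emph{fixed point property} if every continuous map of the space to itself has a fixed point. A \emph{ray} in a space is a closed subset homeomorphic to $[0,\infty)$, and a space without one is \emph{rayless}. As Klee~\cite{Klee} observed in 1955, a ray destroys the fixed point property of a normal space: one can retract the space onto the ray and then shift the ray along itself. Whether this is the only obstruction for absolute retracts (of metrizable spaces) is a problem that goes back to work of Okhezin~\cite{Okh} and of Dobrowolski and Marciszewski~\cite{DM}.\footnote{Our account of \cite{Okh}, and the attribution of the problem, are from memory and have not been checked against the full texts. None of our proofs relies on these two papers.}

\begin{problem}
Does every rayless absolute retract have the fixed point property?
\end{problem}

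For compact absolute retracts the answer is yes, by Schauder's theorem. In several classes of spaces this is all there is to say, because their noncompact members contain rays. Klee~\cite{Klee} proved this for convex sets in metrizable locally convex spaces, and Dobrowolski and Marciszewski~\cite{DM} for all metrizable convex sets. Similar results hold in complete uniquely geodesic spaces that are locally compact or have curvature bounded below; see~\cite{LNP}.

Rayless absolute retracts need not be compact, however. The simplest example consists of infinitely many unit intervals glued at one end. Two kinds of noncompact spaces have been dealt with: Okhezin~\cite{Okh} showed that rayless contractible polyhedra have the fixed point property, and Kirk~\cite{Kirk} showed the same for complete $\mathbb R$-trees without geodesic rays. We solve the problem in general.

\begin{theorem}\label{AR}
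An absolute retract has the fixed point property if and only if it is rayless.
\end{theorem}

Our main tool is an ordinal rank for open sets. It is a topological counterpart of the rank that Schmidt~\cite{Schmidt} defined for graphs without infinite paths; see~\cite{BDGS} for the technique of transfinite induction on Schmidt's rank. An induction on our rank shows that a rayless absolute retract has arbitrarily fine open covers whose nerves contain no infinite path. On such nerves a version of Hopf's trace formula survives.

Contractibility plays no part in this argument. What we really prove is that the Lefschetz fixed point theorem holds on every rayless absolute neighbourhood retract, for all maps that have finite rank in homology (Theorem~\ref{main}). The classical extensions of Lefschetz's theorem to noncompact spaces impose some form of compactness on the map~\cite{GD}, and recent ones impose other conditions, such as properness or uniformity~\cite{AM,KKT}. We need none of these. The method also applies to set-valued maps, and in Section~\ref{secMore} it yields the following extension of the theorem of Eilenberg and Montgomery~\cite{EM} for compact absolute retracts.

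\begin{theorem}\label{acyclic}
Let $X$ be a rayless absolute retract, and let $T$ be an upper semicontinuous map assigning to each $x\in X$ a nonempty compact acyclic set $T(x)\subseteq X$. Then $x\in T(x)$ for some $x\in X$.
\end{theorem}

\section{Definitions and statement of main result}\label{secDef}

All spaces are Hausdorff, and all single-valued maps between spaces are continuous. A \emph{path} in a space is the image of a map from $[0,1]$; recall that any two distinct points of a path are joined by an arc in it. We write ANR for an absolute neighbourhood retract of metrizable spaces. The absolute retracts are the nonempty contractible ANRs~\cite{Hu}. We use freely that every open cover of a paracompact space has a locally finite closed refinement, an open star-refinement, and a subordinate locally finite partition of unity~\cite[\S5.1]{Eng}.

Simplicial complexes may have any cardinality and dimension. Their simplices are nonempty finite sets of vertices, and a \emph{facet} of a simplex is a face of codimension one. The polyhedron $|K|$ of a complex $K$ carries the weak topology, so each of its compact subsets lies in a finite subcomplex. The open and closed stars of a vertex $v$ are denoted by $\St v$ and $\cSt v$. The \emph{nerve} of a set $\cV$ of nonempty sets is the complex whose simplices are the finite nonempty subsets of $\cV$ with a common point. A complex is \emph{rayless} if its $1$-skeleton contains no infinite path $v_0v_1v_2\dots$ with distinct vertices.

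Call a space $X$ \emph{finely dominated} if it is paracompact and locally path-connected and has the following property. For every open cover $\cU$ of $X$ there are a complex $K$ and maps $a\colon X\to|K|$ and $b\colon|K|\to X$ such that $ba$ is homotopic to the identity and, for every $x\in X$, some member of $\cU$ contains both $x$ and $ba(x)$. Every ANR is finely dominated (see \cite{Hanner} or \cite[Ch.~IV]{Hu}), and so is every polyhedron.

Fix a field $k$. All chains and homology groups have coefficients in~$k$, and $H_*$ denotes singular or simplicial homology. A degree-preserving linear map of graded vector spaces has \emph{finite rank} if its total image is finite-dimensional. The \emph{Lefschetz number} of an endomorphism $u$ of finite rank is
\[
\Lambda(u):=\sum_n(-1)^n\operatorname{tr}u_n\in k,
\]
where the trace of $u_n$ is computed on any finite-dimensional subspace containing its image. As usual, $\Lambda(uv)=\Lambda(vu)$ whenever both compositions are defined and one of $u,v$ has finite rank.

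Schmidt's rank measures how often one has to delete finitely many vertices in order to break a graph into finite pieces. We delete finitely many members of a closed cover instead. Note that in a locally path-connected space the components of an open set are open and path-connected.

\begin{definition}\label{defRank}
Let $\cF$ be a locally finite closed cover of a locally path-connected space $X$. By recursion on the ordinal $\mu$, let $\cR(\mu)$ consist of those open sets $C\subseteq X$ for which there is a finite set $\cS\subseteq\cF$ such that every component of $C\sm\bigcup\cS$ lies in $\cR(\lambda)$ for some $\lambda<\mu$. If $C$ lies in some $\cR(\mu)$, the least such $\mu$ is the \emph{$\cF$-rank} of $C$.
\end{definition}

Thus $C$ has $\cF$-rank $0$ if and only if finitely many members of $\cF$ cover it. The next lemma connects ranks with rays.

\begin{lemma}\label{rank}
Let $X$ be a space.
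\begin{enumerate}[\rm (i)]
\item If $(P_n)_{n\in\mathbb N}$ is a locally finite family of paths in $X$ with $P_n\cap P_{n+1}\ne\emptyset$ for all $n$, then $X$ contains a ray.
\item If $X$ is locally path-connected and rayless, then $X$ has an $\cF$-rank for every locally finite closed cover $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $P_n$ is compact, and so meets only finitely many of the others. Starting at $P_0$ and passing repeatedly to the last path that meets the current one, we obtain a subsequence in which only consecutive paths meet. So assume that $P_m\cap P_n=\emptyset$ whenever $|m-n|\ge2$.

Pick $x_1\in P_0\cap P_1$. Given $x_n\in P_{n-1}\cap P_n$, we have $x_n\notin P_{n+1}$. Hence there is an arc $A_n\subseteq P_n$ that starts at $x_n$ and meets $P_{n+1}$ precisely in its last point, $x_{n+1}$. The concatenation of $A_1,A_2,\dots$ is a continuous injection $[1,\infty)\to X$. It is a closed map, because the $A_n$ form a locally finite family of compact sets. Its image is therefore a ray.

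(ii) Suppose that $X$ has no $\cF$-rank. If an open set $C$ has no $\cF$-rank and $\cS\subseteq\cF$ is finite, then some component of $C\sm\bigcup\cS$ has no $\cF$-rank either. In particular, $X$ has such a component $C_0$; pick $x_0\in C_0$.

Assume that we have chosen paths $P_0,\dots,P_{n-1}$, a connected open set $C_n$ without $\cF$-rank, and a point $x_n\in C_n$. Let $\cS_n$ be the set of those members of $\cF$ that meet $P_0\cup\dots\cup P_{n-1}$. It is finite, since this union is compact. Choose a component $C_{n+1}$ of $C_n\sm\bigcup\cS_n$ without $\cF$-rank, a point $x_{n+1}\in C_{n+1}$, and a path $P_n\subseteq C_n$ from $x_n$ to $x_{n+1}$.

If $F\in\cF$ meets $P_m$, then $F\in\cS_{m+1}$. So $F$ avoids $C_{m+2}$, which contains every $P_n$ with $n\ge m+2$. Hence each member of $\cF$ meets at most two of our paths. As every point of $X$ has a neighbourhood covered by finitely many members of $\cF$, the family $(P_n)$ is locally finite. By~(i), $X$ contains a ray.
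\end{proof}

We can now state our main theorem.

\begin{theorem}\label{main}
The following are equivalent for every nonempty finely dominated space $X$, and in particular for every nonempty ANR.
\begin{enumerate}[\rm (i)]
\item $X$ is rayless.
\item Every map $f\colon X\to X$ such that $f_*\colon H_*(X)\to H_*(X)$ has finite rank and $\Lambda(f_*)\neq0$ has a fixed point.
\item Every map $X\to X$ that is homotopic to a constant map has a fixed point.
\end{enumerate}
\end{theorem}

Every self-map of an absolute retract is homotopic to a constant, so the equivalence of (i) and (iii) gives Theorem~\ref{AR}. By (ii), the same characterisation holds for ANRs that are merely acyclic over some field. More generally, if $X$ is a rayless ANR and $H_*(X)$ is finite-dimensional, then every self-map of $X$ with nonzero Lefschetz number has a fixed point.

Section~\ref{secMain} contains the proof of Theorem~\ref{main}. In Section~\ref{secMore} we extend it to set-valued maps, apply it to products, and show that the finite rank condition cannot be relaxed in the customary way.

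\section{Proof of the main result}\label{secMain}

The proof rests on three lemmas. The first two replace a rayless space by a rayless complex, and the third is a trace formula for such complexes.

\begin{lemma}\label{nerve}
Let $X$ be paracompact, locally path-connected and rayless. Then every open cover $\cU$ of $X$ has an open refinement whose nerve is rayless.
\end{lemma}

\begin{proof}
Let $\cF$ be a locally finite closed refinement of $\cU$, and for each $F\in\cF$ choose $U_F\in\cU$ containing $F$. By Lemma~\ref{rank}\,(ii) it suffices to prove the following for every open set $C$ that has an $\cF$-rank.
\begin{quote}
$C$ is the union of a set $\cV_C$ of nonempty open sets, each contained in a member of $\cU$, such that the nerve of $\cV_C$ is rayless.
\end{quote}
We use transfinite induction on the $\cF$-rank of $C$. Choose a finite $\cS\subseteq\cF$ such that every component $D$ of $C\sm\bigcup\cS$ has smaller $\cF$-rank than $C$. Let $\cV_C$ consist of the nonempty sets $U_F\cap C$ with $F\in\cS$, together with the members of all the $\cV_D$. The union of these sets is $C$.

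Suppose that $V_0V_1\dots$ is an infinite path in the nerve of $\cV_C$. As $\cS$ is finite, every $V_i$ with $i$ large enough belongs to some $\cV_D$. Consecutive sets on the path intersect, whereas distinct components $D$ are disjoint. So a tail of the path lies in the nerve of a single $\cV_D$, contrary to the induction hypothesis.
\end{proof}

\begin{lemma}\label{dom}
Let $X$ be finely dominated and rayless, and let $\cW$ be an open cover of $X$. Then there are a rayless complex $N$ and maps $\alpha\colon X\to|N|$ and $\beta\colon|N|\to X$ such that
\begin{enumerate}[\rm (a)]
\item for every compact $A\subseteq X$, the restriction of $\beta\alpha$ to $A$ is homotopic to the inclusion $A\to X$; and
\item for every vertex $v$ of $N$, some member of $\cW$ contains both $\alpha^{-1}(\St v)$ and $\beta(\cSt v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU$ be an open star-refinement of $\cW$. Thus, for every $U\in\cU$, the union of all members of $\cU$ that meet $U$ lies in a member of $\cW$. Choose $K$, $a$ and $b$ for $\cU$ as in the definition of a finely dominated space. Every complex has a subdivision whose closed vertex stars refine a given open cover~\cite[\S16]{Mun}. We may therefore assume that for every vertex $w$ of $K$ there is a set $U_w\in\cU$ with $b(\cSt w)\subseteq U_w$.

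By Lemma~\ref{nerve}, the cover of $X$ by the sets $a^{-1}(\St w)$ has an open refinement $\cV$ whose nerve $N$ is rayless. For each $V\in\cV$ choose a vertex $\pi(V)$ of $K$ with $a(V)\subseteq\St\pi(V)$. Then
\begin{equation}\label{carrier}
\text{if $x\in V$, then $\pi(V)$ is a vertex of the smallest simplex containing $a(x)$.}
\end{equation}
In particular, $\pi$ defines a simplicial map $\pi\colon|N|\to|K|$. Put $\beta:=b\pi$. Take a locally finite partition of unity $(\lambda_V)_{V\in\cV}$ with $\lambda_V=0$ outside $V$, and let $\alpha(x)$ be the point of $|N|$ with barycentric coordinates $\lambda_V(x)$. The map $\alpha$ is continuous, since locally it takes its values in a finite subcomplex.

By~\eqref{carrier}, the point $\pi\alpha(x)$ lies in the smallest simplex containing $a(x)$. If $A\subseteq X$ is compact, then $a(A)$ lies in a finite subcomplex of $K$, in which the restrictions of $\pi\alpha$ and $a$ to $A$ are linearly homotopic. Composing with $b$, we see that $\beta\alpha$ and $ba$ are homotopic on $A$. This proves~(a).

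For~(b), let $V\in\cV$ and $w:=\pi(V)$. As $\pi$ is simplicial, we have $\beta(\cSt V)\subseteq b(\cSt w)\subseteq U_w$. If $\alpha(x)\in\St V$, then $x\in V$, and hence $ba(x)\in U_w$. Since $x$ and $ba(x)$ lie in a common member of $\cU$, the point $x$ lies in a member of $\cU$ that meets $U_w$. Now (b) follows from the choice of~$\cU$.
\end{proof}

Given a complex $N$, we orient its simplices and regard them as a basis of the simplicial chain complex $C(N)$. The coefficient of a simplex $\sigma$ in a chain $c$ is denoted by $\langle c,\sigma\rangle$. The next proof applies K\"onig's infinity lemma to the incidences between simplices; a similar use of it occurs in discrete Morse theory for infinite complexes~\cite{Kuk}.

\begin{lemma}\label{trace}
Let $N$ be a rayless complex, and let $\varphi\colon C(N)\to C(N)$ be a chain map such that $\varphi_*$ has finite rank. If $\langle\varphi\sigma,\sigma\rangle=0$ for every simplex $\sigma$, then $\Lambda(\varphi_*)=0$.
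\end{lemma}

\begin{proof}
Regard $H:=H_*(N)$ as a chain complex with zero differential. As $k$ is a field, there are chain maps $i\colon H\to C(N)$ and $r\colon C(N)\to H$ that induce the identity in homology and are such that $ir$ is chain homotopic to the identity. Then $\varphi$ is chain homotopic to $\psi:=ir\varphi ir=i\varphi_*r$, say
\begin{equation}\label{htp}
\varphi-\psi=\partial h+h\partial .
\end{equation}
The map $\psi$ has finite rank, and $\Lambda(\psi)=\Lambda(\varphi_*ri)=\Lambda(\varphi_*)$.

Define a directed graph on the simplices of $N$ as follows. Whenever $\tau$ is a facet of $\sigma$, draw an arc from $\sigma$ to $\tau$; if moreover $\langle h\tau,\sigma\rangle\neq0$, draw an arc from $\tau$ to $\sigma$ as well. All out-degrees are finite. Choose a finite set of simplices whose span contains the image of $\psi$, and let $M$ be the set of all simplices that can be reached from this set along directed paths, including trivial ones. We claim that
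\begin{equation}\label{finite}
\text{$M$ is finite.}
\end{equation}

If not, K\"onig's lemma gives a sequence $\sigma_0,\sigma_1,\dots$ of distinct simplices such that, of any two consecutive ones, one contains the other. Let $G$ be the $1$-skeleton of $N$, and let $S$ be a finite set of vertices. For all large $n$ the set $\sigma_n\sm S$ is nonempty, spans a complete subgraph of $G-S$, and meets $\sigma_{n+1}\sm S$. Hence there is a unique component $D(S)$ of $G-S$ that contains $\sigma_n\sm S$ for all large $n$. Clearly $S\subseteq S'$ implies $D(S')\subseteq D(S)$.

Pick $v_0\in D(\emptyset)$. Suppose that $v_0\dots v_n$ is a path in $G$ with $v_n\in D(S)$ for $S:=\{v_0,\dots,v_{n-1}\}$. Then $D(S\cup\{v_n\})$ is a component of $D(S)-v_n$. As $D(S)$ is connected, this component contains a neighbour $v_{n+1}$ of $v_n$. Continuing in this way we find an infinite path in $G$, a contradiction. This proves~\eqref{finite}.

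For a linear map $u\colon C(N)\to C(N)$ of degree zero, put
\[
t(u):=\sum_{\sigma\in M}(-1)^{\dim\sigma}\langle u\sigma,\sigma\rangle .
\]
Then $t(\varphi)=0$ by assumption, and $t(\psi)=\Lambda(\psi)$ since the span of $M$ contains the image of $\psi$. Writing $c(\tau,\sigma):=\langle h\tau,\sigma\rangle\langle\partial\sigma,\tau\rangle$, we have
\[
t(\partial h)=\sum_{\tau\in M}\sum_{\sigma}(-1)^{\dim\tau}c(\tau,\sigma)
\qquad\text{and}\qquad
t(h\partial)=\sum_{\sigma\in M}\sum_{\tau}(-1)^{\dim\sigma}c(\tau,\sigma),
\]
where the inner sums run over all simplices of $N$. If $c(\tau,\sigma)\ne0$, then $\tau$ is a facet of $\sigma$ and the two are joined by arcs in both directions. In that case $\tau\in M$ if and only if $\sigma\in M$. So the two finite sums have the same nonzero terms with opposite signs, and $t(\partial h)+t(h\partial)=0$. By~\eqref{htp},
\[
\Lambda(\varphi_*)=\Lambda(\psi)=t(\psi)=t(\varphi)=0. \qedhere
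\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A constant map induces an endomorphism of $H_*(X)$ of rank $1$ and Lefschetz number $1$, so (ii) implies (iii).

That (iii) implies (i) is Klee's observation. Let $\gamma$ be a homeomorphism of $[0,\infty)$ onto a ray in $X$. By Tietze's theorem, $\gamma^{-1}$ extends to a map $\ell\colon X\to[0,\infty)$. The map $x\mapsto\gamma(\ell(x)+1)$ has no fixed point, and it is homotopic to a constant because it factors through $[0,\infty)$.

It remains to show that (i) implies (ii). Let $X$ be rayless, and let $f\colon X\to X$ be a map without fixed points such that $f_*$ has finite rank. We have to show that $\Lambda(f_*)=0$. Since $X$ is Hausdorff, the open sets $W$ with $f(W)\cap W=\emptyset$ form a cover $\cW$ of $X$. Let $N$, $\alpha$ and $\beta$ be given by Lemma~\ref{dom}, and put $g:=\alpha f\beta$. Every homology class is carried by a compact set, so $\beta_*\alpha_*$ is the identity by~(a). Thus $g_*$ has finite rank, and
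\begin{equation}\label{same}
\Lambda(g_*)=\Lambda(f_*\beta_*\alpha_*)=\Lambda(f_*).
\end{equation}

Next, we note that
\begin{equation}\label{avoid}
g(|\sigma|)\cap\St v=\emptyset\quad\text{for every simplex $\sigma$ of $N$ and every $v\in\sigma$.}
\end{equation}
Indeed, choose $W\in\cW$ for $v$ as in~(b). Then $f\beta(|\sigma|)\subseteq f(W)$, and this set avoids $W\supseteq\alpha^{-1}(\St v)$.

By the simplicial approximation theorem for arbitrary complexes~\cite[\S16]{Mun}, there are a subdivision $N'$ of $N$ and a simplicial map $s\colon N'\to N$ with $g(\St u)\subseteq\St s(u)$ for every vertex $u$ of $N'$. Let $\varphi\colon C(N)\to C(N)$ be the subdivision operator $C(N)\to C(N')$ followed by the chain map of~$s$. Then $\varphi_*=g_*$ under the usual identification of simplicial with singular homology.

If $\langle\varphi\sigma,\sigma\rangle\ne0$, then $s$ maps some simplex of $N'$ lying in $|\sigma|$ onto $\sigma$. Any vertex $u$ of that simplex satisfies $u\in|\sigma|$, $s(u)\in\sigma$ and $g(u)\in\St s(u)$, which contradicts~\eqref{avoid}. So Lemma~\ref{trace} applies to $\varphi$, and together with~\eqref{same} it gives $\Lambda(f_*)=0$.
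\end{proof}

\section{More maps with fixed points}\label{secMore}

The proof above used the map $f$ only to produce a chain map that moves every simplex off itself. We now produce such a chain map from a set-valued map.

A compact space is \emph{acyclic} if its Alexander--Spanier (equivalently, \v Cech) cohomology over $k$ is that of a point. An \emph{acyclic map} $T$ on a space $X$ assigns to every $x\in X$ a nonempty compact acyclic set $T(x)\subseteq X$ and is upper semicontinuous: for every open $O\subseteq X$, the set $\{x: T(x)\subseteq O\}$ is open. We write $T(A):=\bigcup_{x\in A}T(x)$.

The appropriate homology theory for such maps is \v Cech homology with compact carriers, and we need it at the level of chains. For a compact space $A$, let $E(A)$ be the dual of the Alexander--Spanier cochain complex of $A$ over $k$, augmented by evaluation at the constant function~$1$. Restriction of cochains to a subspace is surjective, so $A\subseteq B$ gives $E(A)\subseteq E(B)$. For an arbitrary space $Y$, let $E(Y)$ be the union of the complexes $E(A)$ over all compact $A\subseteq Y$, and let $\cH_*(Y)$ be its homology. Then $E$ is a functor; we write $g_\#$ for $E(g)$. The following facts are the duals of standard properties of Alexander--Spanier cohomology~\cite[Ch.~6]{Spa}.
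\begin{enumerate}[\rm (E1)]
\item Homotopic maps induce the same map on $\cH_*$.
\item For compact $A,B\subseteq Y$, the natural map
\[
E(B)/E(A\cap B)\to E(A\cup B)/E(A)
\]
induces an isomorphism in homology.
\item (Vietoris--Begle theorem.) A surjection between compact spaces whose fibres are all acyclic induces an isomorphism on $\cH_*$.
\end{enumerate}

Given an acyclic map $T$ on $X$, let $\Gamma:=\{(x,y):y\in T(x)\}\subseteq X\times X$, and let $p,q\colon\Gamma\to X$ be the first and the second projection. If $A\subseteq X$ is compact, then so is $p^{-1}(A)$, and every compact subset of $\Gamma$ lies in a set of this form. Hence $p_*\colon\cH_*(\Gamma)\to\cH_*(X)$ is an isomorphism by~(E3). Following~\cite{EM}, we put $T_*:=q_*p_*^{-1}$.

\begin{theorem}\label{multi}
Let $T$ be an acyclic map on a rayless finely dominated space~$X$. If $T_*$ has finite rank and $\Lambda(T_*)\ne0$, then $x\in T(x)$ for some $x\in X$.
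\end{theorem}

\begin{proof}
Suppose that $x\notin T(x)$ for all $x$. Since $x$ and the compact set $T(x)$ have disjoint neighbourhoods and $T$ is upper semicontinuous, the open sets $W$ with $T(W)\cap W=\emptyset$ cover $X$. Apply Lemma~\ref{dom} to this cover to obtain $N$, $\alpha$ and $\beta$. By (a) and (E1), $\beta_*\alpha_*$ is the identity on $\cH_*(X)$.

For a simplex $\sigma$ of $N$, let $L_\sigma$ be the smallest subcomplex of $N$ containing the compact set $\alpha(T(\beta|\sigma|))$. It is finite, and $L_\tau\subseteq L_\sigma$ for $\tau\subseteq\sigma$. As in the proof of~\eqref{avoid}, the set $\alpha(T(\beta|\sigma|))$ avoids $\St v$ for $v\in\sigma$. So it lies in the subcomplex of all simplices not containing $v$, and therefore
\begin{equation}\label{notin}
\sigma\notin L_\sigma .
\end{equation}

Let $\Gamma':=\{(z,y)\in|N|\times X: y\in T(\beta z)\}$, with projections $p'\colon\Gamma'\to|N|$ and $q'\colon\Gamma'\to X$. As before, $p'_*$ is an isomorphism. By~(E3), each of the compact sets $\Gamma'_\sigma:=p'^{-1}(|\sigma|)$ is acyclic. The map $\beta'\colon\Gamma'\to\Gamma$ given by $(z,y)\mapsto(\beta z,y)$ satisfies $p\beta'=\beta p'$ and $q\beta'=q'$, whence
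\begin{equation}\label{pull}
q'_*(p'_*)^{-1}=T_*\beta_* .
\end{equation}

The acyclic carrier theorem~\cite[\S13]{Mun} provides augmentation-preserving chain maps
\[
j\colon C(N)\to E(|N|)\qquad\text{and}\qquad\theta\colon C(N)\to E(\Gamma')
\]
with $j\sigma\in E(|\sigma|)$ and $\theta\sigma\in E(\Gamma'_\sigma)$ for every simplex $\sigma$. Both $j$ and $p'_\#\theta$ are carried by the acyclic complexes $E(|\sigma|)$, so the same theorem shows that $p'_*\theta_*=j_*$. Moreover,
\begin{equation}\label{quasi}
\text{$j\colon C(L)\to E(|L|)$ induces an isomorphism in homology}
\end{equation}
for every subcomplex $L$ of $N$. This is clear if $L$ is empty or consists of one simplex and its faces. Any other finite $L$ is the union of two smaller subcomplexes, and \eqref{quasi} follows by induction from (E2) and the five lemma. The infinite case follows by taking direct limits.

The chain map $\xi:=\alpha_\#q'_\#\theta$ satisfies $\xi\sigma\in E(|L_\sigma|)$ for every $\sigma$. We construct a chain map $\varphi\colon C(N)\to C(N)$ and a chain homotopy $D\colon C(N)\to E(|N|)$ such that
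\[
j\varphi-\xi=\partial D+D\partial,\qquad \varphi\sigma\in C(L_\sigma),\qquad D\sigma\in E(|L_\sigma|).
\]
Assume that they have been defined on all simplices of smaller dimension than~$\sigma$. Then $z:=\varphi\partial\sigma$ is a cycle in $C(L_\sigma)$, and the chain $e:=\xi\sigma+D\partial\sigma$ lies in $E(|L_\sigma|)$ and satisfies $\partial e=jz$. (If $\sigma$ is a vertex, then $z=0$ and $e=\xi\sigma$.) By the injectivity in~\eqref{quasi}, we have $z=\partial c$ for some $c\in C(L_\sigma)$. Now $jc-e$ is a cycle. By the surjectivity in~\eqref{quasi}, we can add a cycle of $C(L_\sigma)$ to $c$ so that $jc-e=\partial d$ for some $d\in E(|L_\sigma|)$. Putting $\varphi\sigma:=c$ and $D\sigma:=d$ completes the construction.

Using~\eqref{pull}, we obtain
\[
j_*\varphi_*=\alpha_*q'_*\theta_*=\alpha_*q'_*(p'_*)^{-1}j_*=\alpha_*T_*\beta_*j_* .
\]
As $j_*$ is an isomorphism, $\varphi_*$ has finite rank and $\Lambda(\varphi_*)=\Lambda(T_*\beta_*\alpha_*)=\Lambda(T_*)\neq0$. But $\langle\varphi\sigma,\sigma\rangle=0$ for all $\sigma$ by~\eqref{notin}, which contradicts Lemma~\ref{trace}.
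\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic}]
Since $X$ is contractible, $\cH_*(X)$ is a single copy of $k$ in degree $0$. Both $p_*$ and $q_*$ preserve the augmentation, so $T_*$ is the identity and $\Lambda(T_*)=1$. Now apply Theorem~\ref{multi}.
\end{proof}

Theorem~\ref{AR} also determines when the fixed point property of absolute retracts passes to their product.

\begin{corollary}\label{prod}
The product of two absolute retracts $X$ and $Y$ has the fixed point property if and only if both factors have it and at least one of them is compact.
\end{corollary}

\begin{proof}
If $X\times Y$ has the fixed point property, then so do its retracts $X$ and~$Y$. Suppose that neither is compact, and choose sequences $(x_n)$ in $X$ and $(y_n)$ in $Y$ without accumulation points. Join $(x_n,y_n)$ to $(x_{n+1},y_n)$ by a path in $X\times\{y_n\}$, and join this point to $(x_{n+1},y_{n+1})$ by a path in $\{x_{n+1}\}\times Y$. These paths form a locally finite family. By Lemma~\ref{rank}\,(i), $X\times Y$ contains a ray, a contradiction.

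Conversely, let $X$ have the fixed point property and let $Y$ be compact. Suppose that $\gamma$ is a homeomorphism of $[0,\infty)$ onto a ray in $X\times Y$. The paths $\gamma([n,n+1])$ form a locally finite family, and since $Y$ is compact, so do their projections to $X$. Then $X$ contains a ray by Lemma~\ref{rank}\,(i), which is impossible. So the absolute retract $X\times Y$ is rayless, and Theorem~\ref{AR} applies.
\end{proof}

For instance, the product of a bounded complete $\mathbb R$-tree with the Hilbert cube has the fixed point property. Such a space is in general neither locally compact, nor a tree, nor a polyhedron.

Finally, in the fixed point theory of compact maps it is customary to use Leray's generalised Lefschetz number~\cite{GD}. This is defined for every endomorphism $u$ of a graded vector space $H$ for which $H/\bigcup_n\ker u^n$ is finite-dimensional, as the Lefschetz number of the map induced on that quotient. Theorem~\ref{main} does not extend to this setting.

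\begin{example}
Let $k=\mathbb Q$. There are a rayless ANR $X$ and a map $f\colon X\to X$ without fixed points such that $f_*^2$ has finite rank and the generalised Lefschetz number of $f_*$ is $2$.
\end{example}

\begin{proof}
On the rational vector space $V$ with basis $e_0,e_1,\dots$, define a linear map $B$ by
\[
Be_0=e_0\qquad\text{and}\qquad Be_{2i}=-Be_{2i-1}=e_{2i-1}+e_{2i}\quad(i\ge1).
\]
Then $B^2$ fixes $e_0$ and kills all the other $e_n$. The diagonal block of $B$ belonging to the pair $e_{2i},e_{2i+1}$ is $\operatorname{diag}(1,-1)$ for every $i\ge0$. In the basis formed by the vectors $e_{2i}\pm e_{2i+1}$, the matrix of $2B$ therefore has integer entries and zero diagonal.

Let $X$ be obtained from the unit circle by attaching, at one point $p$, a round unit $2$-sphere for each vector of this new basis, and give $X$ the path metric. This space is $2$-dimensional and locally contractible, hence an ANR. It is rayless, because the components of $X\sm\{p\}$ have compact closures. We identify $H_2(X)$ with $V$ by letting each sphere represent its basis vector.

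On the circle, let $f$ be the rotation through $\pi$. On a sphere $\Sigma$, let $f$ send the cap of radius $1$ around $p$ onto a fixed half-circle from $-p$ to $p$, linearly in the distance from $p$. Let it send the complementary disc into the union of the other spheres, with its boundary going to $p$, so as to represent the class $2B[\Sigma]$. This is possible since that class is a finite integer combination of the other spheres. The resulting map $f$ is continuous and has no fixed point. It induces the identity on $H_0(X)$ and $H_1(X)$, and $2B$ on $H_2(X)$. So its generalised Lefschetz number is $1-1+2=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.\,A. \'Alvarez L\'opez and A.\,O. Majadas-Moure, New applications and computations of the Lefschetz number of homeomorphisms and open maps, arXiv:2601.11370.

\bibitem{BDGS} H. Bruhn, R. Diestel, A. Georgakopoulos and P. Spr\"ussel, Every rayless graph has an unfriendly partition, \emph{Combinatorica} 30 (2010), 521--532.

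\bibitem{DM} T. Dobrowolski and W. Marciszewski, Rays and the fixed point property in noncompact spaces, \emph{Tsukuba J. Math.} 21 (1997), 97--112.

\bibitem{EM} S. Eilenberg and D. Montgomery, Fixed point theorems for multi-valued transformations, \emph{Amer. J. Math.} 68 (1946), 214--222.

\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.

\bibitem{Hanner} O. Hanner, Some theorems on absolute neighborhood retracts, \emph{Ark. Mat.} 1 (1951), 389--408.

\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, 1965.

\bibitem{KKT} T. Kato, D. Kishimoto and M. Tsutaya, Uniform Lefschetz fixed-point theory, arXiv:2512.10182.

\bibitem{Kirk} W.\,A. Kirk, Fixed point theorems in CAT(0) spaces and $\mathbb R$-trees, \emph{Fixed Point Theory Appl.} 2004, 309--316.

\bibitem{Klee} V.\,L. Klee, Some topological properties of convex sets, \emph{Trans. Amer. Math. Soc.} 78 (1955), 30--45.

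\bibitem{Kuk} M. Kukie{\l}a, Construction of the discrete Morse complex in the non-compact case, arXiv:1112.2312.

\bibitem{LNP} G. L\'opez-Acedo, A. Nicolae and B. Pi\c{a}tek, ``Lion-Man'' and the fixed point property, arXiv:1712.04005.

\bibitem{Mun} J.\,R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem{Okh} V.\,P. Okhezin, On the fixed-point theory for non-compact maps and spaces.~I, \emph{Topol. Methods Nonlinear Anal.} 5 (1995), 83--100.

\bibitem{Schmidt} R. Schmidt, Ein Ordnungsbegriff f\"ur Graphen ohne unendliche Wege mit einer Anwendung auf $n$-fach zusammenh\"angende Graphen, \emph{Arch. Math.} 40 (1983), 283--288.

\bibitem{Spa} E.\,H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
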